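# Removing singularities of holomorphic geometric structures by restricting to lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that parabolic geometries, and several other holomorphic geometric structures, extend across sets of complex codimension two. We give a short, self-contained proof of the whole theorem. The hardest case is that of parabolic geometries, whose known proofs reduce the structure group to a Levi subgroup. We replace this reduction by a one-variable fact: a holomorphic vector-valued function that is not identically zero can be divided by a power of the variable so that it does not vanish at the origin. The same argument gives an extension criterion for Cartan geometries with any model.

## 1. Introduction

All manifolds and Lie groups are complex. All maps, bundles, forms and connections are holomorphic. A closed set $S$ in an $n$-manifold $M$ has *codimension at least two* if it is locally contained in an analytic set of codimension at least two.

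A *first order structure*, or *$G$-structure*, for a representation $\rho:G\to GL_n$ is a principal $G$-bundle with an equivariant bundle map to the coframe bundle. It is *reductive* if $G$ is a reductive algebraic subgroup of $GL_n$.

A *Cartan geometry* modelled on $G/H$ is a principal $H$-bundle $E$ with an equivariant $\mathfrak g$-valued 1-form $\omega$. This form must be an isomorphism on each tangent space and restrict to the Maurer–Cartan form on each fibre. The geometry is *reductive* if $H$ is a reductive algebraic subgroup of a linear algebraic group $G$. It is *parabolic* if $G$ is connected and semisimple and $H$ is parabolic. We do not assume effectiveness, regularity or normality.

The remaining structures in the following theorem are defined in §4.

**Theorem A** (McKay [M1, §1]). *Let $S\subset M$ have codimension at least two.*

1. *A first order structure or Cartan geometry on $M\setminus S$ extends to $M$ if and only if its principal bundle does.*
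2. *A higher order structure on $M\setminus S$ extends if and only if its underlying first order structure does.*
3. *The following structures on $M\setminus S$ always extend, uniquely:*
   - *(a) contact structures;*
   - *(b) reductive $G$-structures;*
   - *(c) scalar conservation laws;*
   - *(d) webs on surfaces;*
   - *(e) reductive Cartan geometries;*
   - *(f) parabolic geometries.*

### Previous proofs

McKay proves (f) by choosing a local volume form and invoking the reduction theorem of [M2]. That theorem reduces the structure group to a reductive group. Its proof uses a Chevalley basis, a computation with root strings, and differentiation of the structure equations. It is a holomorphic counterpart of the exact Weyl structures of Čap and Slovák [CS].

The later paper [M3] extends reductive and parabolic geometries to envelopes of holomorphy, a problem we do not treat. It assumes that the model is effective, and its parabolic case rests on further results relating the geometry to connections on the canonical bundle. For flat geometries, (f) also follows from Ivashkovich's theorem on local biholomorphisms to compact homogeneous Kähler manifolds [I].

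Part (b) is due to Hwang and Mok [HM]. In [M1], parts (b) and (e) use invariant theory to show that quotients by reductive subgroups are affine, and (c) uses Cartan's method of equivalence.

### What is new

The main new step is Lemma 3, which gives a different proof of (f). The vector fields of the model induce vector fields on $M\setminus S$ near any point of $S$, and these extend by Hartogs' theorem. Restriction to lines shows that they still span the tangent space at that point, and this forces the geometry to extend. No Levi reduction, Weyl structure, volume form, root computation or curvature equation is needed.

Parts (b)–(e) then take a few lines each, without invariant theory or the method of equivalence. In §5 we obtain a criterion for arbitrary models, and extend (f) to all compact Kähler models.

Several ingredients are not new, though we prove them all here.

- Lemma 1 is a form of the theorem of Buchdahl and Harris [BH]; see also [Bi]. We use McKay's radial argument [M1, §4.3].
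- Lemma 2 and the proofs of parts 1, 2 and 3(a) are condensed from [M1].
- In the flat case, the induced vector fields appear in [M1, §3.3]. There they are used to study orbits in the graph of a meromorphic map.
- The connections used for (b) and (e) are classical.

### Facts used

Besides basic facts about analytic sets, Lie groups and parallel transport, the proof of Theorem A uses three textbook results.

- **Hartogs' theorem.** Holomorphic functions extend uniquely across sets of codimension at least two.
- Algebraic representations of a reductive group are completely reducible.
- If $H\subset G$ is parabolic, then $G/H$ is compact and $H$ is the normalizer of $\mathfrak h$ [Bo, §11].

## 2. Two lemmas on bundles

From now on, $B\subset\mathbb C^n$ is a coordinate ball centred at a point $0\in S$. We choose it so that $S\cap B$ lies in an analytic set $Z\subset B$ of codimension at least two. The open set $U=B\setminus S$ is connected and dense in $B$. We shrink $B$ when convenient.

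**Lemma 1.** *A principal bundle $E\to U$ with a connection has a section.*

*Proof.* Fix $o\in B\setminus Z$ and $e\in E_o$. For $z\in U$ put
$$\Omega_z=\{t\in\mathbb C: o+t(z-o)\in U\}.$$
Since $o\notin Z$, this is a convex open set with a closed discrete subset removed. So it contains a path $\gamma$ from $0$ to $1$. Let $s_\gamma(z)\in E_z$ be the parallel transport of $e$ along $o+\gamma\cdot(z-o)$. For fixed $\gamma$, this defines a holomorphic section $s_\gamma$ on the open set of those $z$ for which $\gamma\subset\Omega_z$.

Suppose the complex line through $o$ and $z$ misses $Z$. Then $\Omega_z$ is convex. A holomorphic connection over a curve is flat, so $s_\gamma(z)$ does not depend on $\gamma$.

Such points $z$ are dense. Indeed, the others lie in the image of $\mathbb C\times Z$ under $(t,y)\mapsto o+t(y-o)$, which has measure zero because $\dim(\mathbb C\times Z)<n$. By continuity the sections $s_\gamma$ agree on overlaps, so they define a section on $U$. ∎

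**Lemma 2.**

(i) *A first order structure or Cartan geometry on $U$ whose bundle has a section extends to $B$.*

(ii) *An isomorphism over $U$ between two principal bundles on $B$ extends uniquely to $B$.*

*Proof.* (i) A coframe on $U$ extends to a coframe on $B$: apply Hartogs' theorem to its matrix and to the inverse matrix.

Trivialize the bundle by the section. A first order structure is then $(z,g)\mapsto\rho(g)^{-1}\theta_z$ for a coframe $\theta$. A Cartan geometry is $\omega=h^{-1}dh+\operatorname{Ad}(h^{-1})\eta$. Here $\eta$ is a $\mathfrak g$-valued 1-form on $U$, subject only to the condition that $\eta \bmod \mathfrak h$ is a coframe. Extend $\theta$ or $\eta$ and use the same formula over $B$.

(ii) The statement is local, so we may regard the isomorphism as a map $k$ from $U$ to the structure group. The form $k^{-1}dk$ extends to $B$ and still satisfies the Maurer–Cartan equation. Hence it equals $\hat k^{-1}d\hat k$ for a map $\hat k$ defined on $B$. Then $k\hat k^{-1}$ is constant on the connected set $U$, so $k$ extends. ∎

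By (ii) and continuity, local extensions of a structure are canonically isomorphic on overlaps, and so they glue. This proves **part 1** of Theorem A and the uniqueness assertions. It also shows that all remaining existence statements may be proved on $B$.

## 3. Parabolic geometries

We begin with a Cartan geometry $(E,\omega)$ on $U$ with any model $X=G/H$. Write $a\cdot x\in T_xX$ for the infinitesimal action of $a\in\mathfrak g$ at $x\in X$.

The form $g^{-1}dg+\operatorname{Ad}(g^{-1})\omega$ on $E\times G$ descends to the usual connection on $E\times_HG$, whose restriction to $E$ is $\omega$. By Lemma 1 we may identify $E\times_HG$ with $U\times G$. Then
$$E=\{(z,g):gH=f(z)\},\qquad \omega=\bigl(g^{-1}dg+\operatorname{Ad}(g^{-1})A\bigr)\big|_E \tag{1}$$
for a map $f:U\to X$ and a $\mathfrak g$-valued 1-form $A$ on $U$. Define
$$D_z:\mathbb C^n\to T_{f(z)}X,\qquad D_z(u)=df_z(u)+A_z(u)\cdot f(z).$$
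If $s(z)=(z,g(z))$ is a local section of $E$, then (1) gives
$$s^*\omega \bmod\mathfrak h=g(z)^{-1}_*\circ D_z. \tag{2}$$
So $D_z$ is invertible, and we can define
$$v(z):\mathfrak g\to\mathbb C^n,\qquad v(z)a=D_z^{-1}\bigl(a\cdot f(z)\bigr).$$
This linear map is surjective for every $z\in U$. Both $A$ and $v$ are matrices of holomorphic functions, so **both extend to $B$** by Hartogs' theorem.

Say that *$f$ extends along* $u\in\mathbb C^n$ if $tu\in U$ for all small $t\neq0$ and the map $t\mapsto f(tu)$ extends holomorphically to $t=0$.

**Lemma 3.** *If $f$ extends along $u$, then $u$ lies in the image of $v(0)$.*

*Proof.* Lift the extended curve to a holomorphic curve $g(t)$ in $G$ near $t=0$, and put $b(t)=g'(t)g(t)^{-1}\in\mathfrak g$. For small $t\ne0$ we have $df_{tu}(u)=b(t)\cdot f(tu)$. Hence $D_{tu}(u)=\bigl(b(t)+A_{tu}(u)\bigr)\cdot f(tu)$, that is,
$$u=v(tu)\bigl(b(t)+A_{tu}(u)\bigr).$$
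Let $t\to0$. ∎

**Proof of 3(f).** Let $H$ be parabolic. Map $X$ to $\mathbb P(\Lambda^n\mathfrak g^*)$ by sending $x$ to the $n\times n$ minors of the surjection $\mathfrak g\to T_xX$. These are the Plücker coordinates of the isotropy algebra of $x$. The map is equivariant, and it is injective because $H$ is the normalizer of $\mathfrak h$. Since $X$ is compact, it identifies $X$ with a closed submanifold of projective space.

Let $F:B\to\Lambda^n\mathfrak g^*$ be the vector of $n\times n$ minors of $v$. On $U$ we have $F\neq0$ and $f=[F]$.

Take $u\in B\setminus Z$. The line $\mathbb Cu$ meets $Z$ in a discrete set, so $tu\in U$ for small $t\neq0$. Write
$$F(tu)=t^kF_1(t),\qquad F_1(0)\ne0.$$
Then $[F_1(t)]$ extends $f(tu)$ to $t=0$, with values in $X$ because $X$ is closed. By Lemma 3, $u$ lies in the image of $v(0)$.

The vectors $u\in B\setminus Z$ span $\mathbb C^n$, so $v(0)$ is surjective and $F(0)\ne0$. Thus $[F]$ extends $f$ to a map from a neighbourhood of $0$ into $X$. By (1), a local lift of this map to $G$ gives a section of $E$ over $U$, after shrinking $B$. Lemma 2(i) finishes the proof. ∎

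## 4. The remaining cases

**3(e). Reductive Cartan geometries.** Compose $\omega$ with an $H$-equivariant projection $\mathfrak g\to\mathfrak h$. The result is a connection on $E$. Apply Lemmas 1 and 2. ∎

**3(b). Reductive $G$-structures.** Restrict the trivial connection form of the coframe bundle $U\times GL_n$ to $E$, and compose it with a $G$-equivariant projection $\mathfrak{gl}_n\to\mathfrak g$. The result is a connection on $E$. Apply Lemmas 1 and 2. ∎

**3(d). Webs.** A web on a surface is a triple of pairwise transverse foliations by curves. It is the same as the $\mathbb C^*$-structure consisting of the coframes in which the foliations are $\theta^1=0$, $\theta^2=0$ and $\theta^1=\theta^2$. Apply (b). ∎

**3(a). Contact structures.** Let $n=2m+1$. A contact structure is a line subbundle $L\subset T^*U$ whose local generators satisfy $\alpha\wedge(d\alpha)^m\neq0$. Multiplying $\alpha$ by a function $\lambda$ multiplies this form by $\lambda^{m+1}$. So the germs of generators with
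$$\alpha\wedge(d\alpha)^m=dz^1\wedge\dots\wedge dz^n \tag{3}$$
form a principal bundle for the group of $(m+1)$th roots of unity. This group is discrete, so the zero form is a connection. Lemma 1 gives a generator $\alpha$ on all of $U$ satisfying (3). Its extension to $B$ still satisfies (3), and is therefore a contact form. ∎

**3(c). Scalar conservation laws.** Following [BGH] and [M1, §5.6], a scalar conservation law is a $G$-structure on a 3-fold whose coframes are determined up to
$$(\theta^1,\theta^2,\theta^3)\mapsto(g^2\theta^1,\ g\theta^2,\ h\theta^2+g^{-1}\theta^3),\qquad g\in\mathbb C^*,\ h\in\mathbb C.$$
The coframes must satisfy, for some 1-forms $\phi,\mu$ and some function $\kappa$,
$$\begin{aligned}
d\theta^1&=-2\phi\wedge\theta^1+\kappa\,\theta^2\wedge\theta^3,\\
d\theta^2&=-\phi\wedge\theta^2+\theta^1\wedge\theta^3,\\
d\theta^3&=-\mu\wedge\theta^2+\phi\wedge\theta^3.
\end{aligned}\tag{4}$$

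By the second equation, $\theta^2$ spans a contact structure. The proof of (a) gives a generator $\alpha$ of it on $U$. Let $R$ be the Reeb field of $\alpha$, so that $\alpha(R)=1$. The condition $\theta^2=\alpha$ fixes $g$, and the condition $\theta^3(R)=0$ then fixes $h$. This defines a section, so the $G$-structure extends by Lemma 2.

It remains to check (4) on $B$. In any local coframe of the extension, (4) is a linear system for $\kappa$ and the components of $\phi$ and $\mu$. Its coefficient matrix is constant and its inhomogeneous term is holomorphic. That term lies in the image of the matrix on a dense set, hence everywhere. So (4) has holomorphic solutions near every point of $B$. ∎

**2. Higher order structures.** We recall the definition from [M1, §6]. Let $E$ be a $G$-structure, with soldering form $\theta$ valued in $V=\mathbb C^n$. Let $G_1$ be a $G$-submodule of the first prolongation $\mathfrak g^{(1)}\subset\mathfrak g\otimes V^*$. Consider the vector bundles over $E$
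$$W=T^*E\otimes\mathfrak g,\qquad W_1=\{Q\circ\theta:Q\in G_1\}\subset W.$$
A second order structure consists of an equivariant function $\tau:E\to V\otimes\Lambda^2V^*$ and a $G$-invariant affine subbundle $E_1\subset W$ with direction $W_1$. Each $\gamma\in E_1$ must restrict to the Maurer–Cartan form on vertical vectors and satisfy $d\theta+\gamma\wedge\theta=\frac12\tau\,\theta\wedge\theta$.

Suppose $E$ extends to $\hat E$. Then $W$ and $W_1$ extend to vector bundles on $\hat E$, and $\hat E\setminus E$ has codimension at least two. The affine subbundle $E_1$ is a section of $W/W_1$, so both $E_1$ and $\tau$ extend by Hartogs' theorem. The defining identities persist by continuity.

Now $E_1$ is itself a first order structure on the manifold $E$, and higher order structures are defined by iterating this construction. So they extend by induction. The converse is immediate.

If $\rho$ has discrete kernel $\Gamma$, it even suffices that $E/\Gamma$ extend. A local connection on that extension pulls back to a connection on $E$, and Lemmas 1 and 2 apply. ∎

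This completes the proof of Theorem A.

## 5. Arbitrary models

This section is not needed for Theorem A. It shows that the test on lines decides the extension problem for every model.

**Theorem B.** *Take a Cartan geometry on $U$ with any model $X=G/H$, and let $f:U\to X$ be as in (1). The geometry extends to a neighbourhood of $0$ if and only if $f$ extends along $n$ linearly independent vectors.*

*Proof.* If the geometry extends, then so does the trivialization of $E\times_HG$, by Lemma 2(ii). Hence $f$ extends near $0$, and any basis contained in $B\setminus Z$ will do.

Conversely, suppose $f$ extends along $n$ independent vectors. By Lemma 3, $v(0)$ is surjective. So near $0$ there is a holomorphic $\mathfrak g$-valued 1-form $\beta$ with $v\circ\beta=\mathrm{id}$. By the definition of $v$, this means
$$df+(A-\beta)\cdot f=0.$$
Apply the computation (2) with $A-\beta$ in place of $A$. It shows that $g^{-1}dg+\operatorname{Ad}(g^{-1})(A-\beta)$ is $\mathfrak h$-valued on $E$, and hence is a connection on $E$. Apply Lemmas 1 and 2. ∎

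**Corollary.** *If $G/H$ is a compact Kähler manifold, then every Cartan geometry modelled on $G/H$ extends across sets of codimension at least two.*

*Proof.* Siu [S] proved that a holomorphic map from $B\setminus Z$ to a compact Kähler manifold extends meromorphically to $B$. Apply this to $f$. For $u\in B\setminus Z$, the disc $\mathbb Cu\cap B$ is not contained in the indeterminacy set, so $f$ restricts to a meromorphic map on it. A meromorphic map from a disc is holomorphic. Thus $f$ extends along every such $u$, and Theorem B applies. ∎

The flat case of this corollary follows from [I] and [M1, §7]. I do not know of an earlier statement for curved geometries.
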